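\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}

\title{Classification of Coassociative Submanifolds with Non-abelian Symmetry
in the Bundle of Anti-self-dual 2-forms over the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the properly embedded coassociative submanifolds of the
Bryant--Salamon $G_2$-manifold $\Lambda^2_-S^4$ whose symmetry group has
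dimension at least three. The main case is the irreducible action of $\SO(3)$,
which Kawai reduced to a system of O.D.E.s. We determine the global behaviour of
every solution. The solutions form a coassociative fibration of $\Lambda^2_-S^4$
over $\R^3$, whose discriminant consists of three rays from a point. Every
non-compact piece of a fiber is smooth and asymptotically conical, and we find
its topology and its ends. We also characterize several of the examples by their
asymptotics, without assuming any symmetry.
\end{abstract}

\section{Introduction}

Coassociative fibrations are the $G_2$ counterpart of the special Lagrangian
fibrations of Strominger, Yau and Zaslow \cite{SYZ}. Their singular fibers are
not well understood, and symmetric examples in non-compact manifolds are one of
the few sources of models. We work in $Y=\Lambda^2_-S^4$ with the complete
torsion-free $G_2$-structure $\varphi_\lambda$ of Bryant and Salamon \cite{BS},
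for a fixed $\lambda>0$. It is preserved by $\SO(5)$.

Harvey and Lawson \cite{HL} found $\SU(2)$-invariant coassociative submanifolds
of $\R^7$. In $Y$, Karigiannis and Min-Oo \cite{KM} constructed coassociative
plane bundles over superminimal surfaces; twisted versions are studied in
\cite{KLe,Merkel}. Kawai \cite{Kawai} showed that the zero section is the only
homogeneous example, and by Tsai and Wang \cite{TW} it is the only compact one.
Kawai also integrated the cohomogeneity one equations for the subgroups of
$\SO(5)$ which act reducibly on $\R^5$. For the irreducible $\SO(3)$ he obtained
three coupled O.D.E.s \cite[Theorem 1.5]{Kawai} and left them unsolved; his
non-compact examples for this group are twisted plane bundles over a Veronese
surface. Karigiannis and Lotay \cite{KL} assembled the
$\SO(3)\times\{I_2\}$-invariant examples into a fibration, and asked about other
symmetry groups \cite[Remark 1.1]{KL}. Aslan \cite{Aslan} classified the
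$\SU(2)$-invariant Lagrangians of the nearly K\"ahler $\C P^3$, that is, the
invariant coassociative cones for $\lambda=0$.

We settle the irreducible case and so complete the classification. Write
$\cO(-k)$ for the total space of the line bundle of degree $-k$ over $\C P^1$.
Let $\R^2_k$ be the 2-dimensional representation of ${\rm O}(2)$ of weight $k$,
and set $\cE_k=\SO(3)\times_{{\rm O}(2)}\R^2_k$. This is a plane bundle over
$\R P^2$, and $\cE_1\cong T\R P^2$.

\begin{thm}\label{main}
Let $L\subset Y$ be a connected, properly embedded coassociative submanifold
whose symmetry group in $\SO(5)$ has dimension at least $3$. Then $L$ is the zero
section or is congruent to a member of one of the following families. Every type
listed occurs.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
invariant under & diffeomorphism types & described in\\ \hline\hline
$\SU(2)$ & $\R^4$, $\cO(-1)$ & Section \ref{sec SU2}\\ \hline
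$\SO(3)\times\{I_2\}$ & $\cO(-2)$ & Section \ref{sec SO3}\\ \hline
$\SO(3)\times\SO(2)$ & $S^2\times\R^2$, $S^2\times S^1\times\R$, $S^1\times\R^3$
 & Section \ref{sec SO3}\\ \hline
irreducible $\SO(3)$ & $\cE_1$, $\cE_3$, $\cO(-2)$, $\cO(-4)$, $\cO(-6)$,
 & Theorem \ref{irr thm}\\
 & $L(4,1)\times\R$, $\R P^3\times\R$ & \\ \hline
\end{tabular}
\end{center}
\end{thm}

The hypothesis includes the homogeneous and the cohomogeneity one cases. The
first three rows are the smooth completions of Kawai's explicit solutions. The
last row is the main content of this paper. From now on $G\subset\SO(5)$ denotes
the irreducible $\SO(3)$.

Let the symmetric group $\fS_3$ act on $\R^3$ as the rotation group of a
triangular prism. The quotient $\mathcal B=\R^3/\fS_3$ is homeomorphic to $\R^3$.
Its singular set $\Delta$ consists of the origin, an open ray $\ell_1$ with
isotropy $\Z_3$, and two open rays $\ell_2,\ell_3$ with isotropy $\Z_2$.

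\begin{thm}[The fibration]\label{fib thm}
There are a continuous $G$-invariant map $\Pi:Y\to\mathcal B$ and a smooth
$G$-invariant function $\nu$ such that $(\Pi,\nu):Y/G\to\mathcal B\times\R$ is a
homeomorphism. The rays $\ell_1$ and $\ell_2$ are each parametrized by $c>0$, and
\[
\Pi^{-1}(b)=
\begin{cases}
A_0\cup S^4\cup D_0 & \text{for } b=0,\\
A_c\cup B_c & \text{for } b\in\ell_1,\\
C_c\cup D_c & \text{for } b\in\ell_2,\\
N_b & \text{otherwise.}
\end{cases}
\]
Each piece is a smooth, connected, properly embedded coassociative submanifold.
Over $\ell_1$ and $\ell_2$ the two pieces meet in a $2$-sphere. Each of $A_0$ and
$D_0$ meets $S^4$ in a Veronese surface. Over $\mathcal B-\Delta$, the map $\Pi$
is a smooth fiber bundle.
\end{thm}

The unit sphere bundle $\C P^3$ of $Y$ contains two Lagrangian $G$-orbits: the
Chiang Lagrangian $O_-\cong G/\fS_3$ \cite{Chiang} and an orbit
$O_+\cong G/\Z_2=L(4,1)$; see \cite{Aslan}. Rates and multiplicities of ends are
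defined in Definition \ref{def AC}.

\begin{thm}[Case of irreducible $\SO(3)$]\label{irr thm}
Apart from the zero section, the connected, properly embedded, $G$-invariant
coassociative submanifolds are exactly the following. The last two columns give
the multiplicity of the end asymptotic to the cone over $O_-$ and over $O_+$.
There are no other ends.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
submanifold & diffeomorphism type & $O_-$ & $O_+$\\ \hline\hline
$A_0$ & $\cE_3$ & $1$ & --\\
$A_c$, $c>0$ & $\cO(-6)$ & $2$ & --\\
$B_c$, $c>0$ & $\cO(-4)$ & -- & $1$\\
$C_c$, $c>0$ & $\cO(-4)$ & $3$ & --\\
$D_0$ & $\cE_1$ & -- & $1$\\
$D_c$, $c>0$ & $\cO(-2)$ & -- & $2$\\
$N_b$, $b\in\ell_3$ & $L(4,1)\times\R$ & $3$ & $1$\\
$N_b$, $b\notin\Delta$ & $\R P^3\times\R$ & $6$ & $2$\\ \hline
\end{tabular}
\end{center}
The ends converge with rate $-1$ at $O_-$ and with rate
$(3\sqrt{15}-35)/10<-2$ at $O_+$. No two of these submanifolds are congruent
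under $\SO(5)$.
\end{thm}

The $A_c$, $c\ge0$, are the known plane bundles of \cite{KM,Kawai}. To our
knowledge all the others are new. The last result assumes no symmetry.

\begin{thm}[Uniqueness]\label{uniq thm}
Let $L\subset Y$ be a connected, non-compact, properly embedded coassociative
submanifold. Suppose that outside a compact set $L$ consists of finitely many
ends, each asymptotic to the cone over $O_+$ or $O_-$ with rate less than $-2$
and with any multiplicity. Then $L$ is $A_0$, or $B_c$ with $c>0$, or $D_c$ with
$c\ge0$.
\end{thm}

We do not integrate the O.D.E.s in closed form. We view them as the gradient flow
of a multi-moment map $\nu$, compute $\nu$, and prove a gradient inequality which
holds uniformly on the non-compact space $Y$.

Section 2 explains the reduction to a gradient flow. Section 3 computes $\nu$.
Section 4 studies the orbits of $G$, the critical points of $\nu$, and its
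behaviour at infinity. Theorems \ref{fib thm}, \ref{irr thm} and \ref{main} are
proved in Section 5, and Theorem \ref{uniq thm} in Section 6.

\section{Preliminaries}

Let $(Y,\varphi,g)$ be a $G_2$-manifold, with the sign conventions of
\cite{Kawai}. A 4-dimensional submanifold $L$ is {\bf coassociative} if
$\varphi|_L=0$. It is then calibrated by $*\varphi$, and hence minimal.

\begin{lem}[\cite{HL}]\label{linear}
Let $v_1,v_2,v_3$ be independent vectors with $\varphi(v_1,v_2,v_3)=0$. They lie
in a unique coassociative $4$-plane, which is spanned by them and the non-zero
vector dual to $*\varphi(\cdot,v_1,v_2,v_3)$. If $w$ is normal to a coassociative
plane, the restriction $\beta$ of $i(w)\varphi$ to the plane satisfies
$\beta\wedge\beta=-2|w|^2{\rm vol}$.
\end{lem}

\begin{lem}\label{continuation}
Let $L$ and $M$ be coassociative, with $L$ properly embedded and $M$ connected.
If $L$ contains a non-empty open subset of $M$, then $M\subset L$.
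\end{lem}

\begin{proof}
The metric is real analytic, so both submanifolds are real analytic by elliptic
regularity \cite{Morrey}. As $L$ is closed, the interior of $M\cap L$ in $M$ is
then closed in $M$.
\end{proof}

\subsection{The cohomogeneity one method as a gradient flow}

Let $H=\SU(2)$ or $\SO(3)$ act on a simply connected $Y$ preserving $\varphi$,
with generating vector fields $\xi_1,\xi_2,\xi_3$. There is a smooth invariant
function $\nu$ with
\begin{equation}\label{def nu}
d\nu=*\varphi(\cdot,\xi_1,\xi_2,\xi_3).
\end{equation}
This is the multi-moment map of Madsen and Swann \cite{MS}. Its relation to
invariant coassociative submanifolds appears in \cite[Section 2]{KL}.
Lemma \ref{linear} gives the following at once.

\begin{lem}\label{gradient}
An $H$-invariant coassociative submanifold is tangent to $\nabla\nu$, and it is
determined near a $3$-dimensional orbit by that orbit. Suppose that
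$\varphi(\xi_1,\xi_2,\xi_3)\equiv0$. Then the critical points of $\nu$ are the
points whose orbit has dimension at most $2$, and the orbits through a
non-constant integral curve of $\nabla\nu$ sweep out a coassociative submanifold.
\end{lem}

\section{Geometry in $\Lambda^2_-S^4$}

\subsection{The $G_2$-structure}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. An oriented
orthonormal coframe $e^0,\dots,e^3$ of the unit sphere $S^4$ gives a frame
$\omega_i=e^{0i}-e^{jk}$ of $Y=\Lambda^2_-S^4$, with fiber coordinates
$a=(a_1,a_2,a_3)$. Let $b_i$ be the components of the covariant differential of
$a$. Put $r=|a|$ and $s=(\lambda+r^2)^{1/4}$. In the normalization of
\cite[Section 3]{Kawai}, the Bryant--Salamon structure $\varphi=\varphi_\lambda$
is
\begin{equation}\label{BS}
\begin{gathered}
\varphi=2s\,d\Big(\sum a_i\omega_i\Big)+s^{-3}b_{123},\qquad
*\varphi=4s^4e^{0123}-2\sum b_{jk}\wedge\omega_i,\\
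g_\lambda=2s^2g_{S^4}+s^{-2}\sum b_i^2 .
\end{gathered}
\end{equation}
Give $S=\{r=1\}\cong\C P^3$ the metric $g_S=2g_{S^4}+\sum b_i^2$. For $\lambda=0$
the formulas define a cone on $\{r>0\}$, with radius function $\rho=2\sqrt r$ and
link $(S,g_S/4)$.

\begin{definition}\label{def AC}
Let $O\subset S$ be a compact 3-dimensional submanifold. An end of $L$ is
{\bf asymptotic to the cone over $O$ with rate $\mu<1$ and multiplicity $d$} if it
has a parametrization
\[
\tilde O\times(T_0,\infty)\ni(x,T)\longmapsto e^T\cdot\exp_{\iota(x)}v(x,T)\in Y .
\]
Here $\iota:\tilde O\to O$ is a connected $d$-sheeted covering, $\exp$ is that of
$S$, and $v$ and all its derivatives are $O(e^{(\mu-1)T/2})$.
\end{definition}

Thus the distance from the end to the cone is $O(\rho^\mu)$, as usual.

\subsection{A frame adapted to the irreducible action}

Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, with
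$|X|^2={\rm tr}(X^2)/6$. The group $G=\SO(3)$ acts by conjugation. Set
\[
\theta_i=\theta+\tfrac{2\pi}{3}(i-1),\qquad u_i=2\cos\theta_i,\qquad
h_i=2\sin\theta_i,\qquad \alpha_i=1-u_i .
\]
The great circle $X(\theta)={\rm diag}(u_1,u_2,u_3)$ meets every orbit in $S^4$.
Let $p=\det X$, a smooth invariant function on $S^4$. We have
\begin{equation}\label{identities}
\begin{gathered}
\sum u_i=0,\qquad \sum u_i^2=6,\qquad p=u_i^3-3u_i=2\cos3\theta,\\
u_k-u_j=\sqrt3h_i,\qquad h_jh_k=1-u_i^2,\qquad
\alpha_j\alpha_k=(u_i+2)(u_i-1).
\end{gathered}
\end{equation}
The matrices with a repeated eigenvalue form the two Veronese surfaces
$V_+=G\cdot X(0)=\{p=2\}$ and $V_-=G\cdot X(\pi)=\{p=-2\}$.

Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $\R^3$. Then
\[
e_0=X'(\theta),\qquad e_i=\sqrt3\,(\ep_j\,{}^t\!\ep_k+\ep_k\,{}^t\!\ep_j)
\]
is an orthonormal frame of $TS^4$ along the whole circle. We orient $S^4$ by it.
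This loses nothing, because the antipodal map reverses the orientation and
commutes with $G$. Write $y(\theta,a)$ for the point $\sum a_i\omega_i$ over
$X(\theta)$. We pull back all forms by the smooth surjection
\[
G\times S^1\times\R^3\to Y,\qquad (g,\theta,a)\mapsto g\cdot y(\theta,a).
\]

Define $E_i\in\mathfrak{so}(3)$ by $E_iv=\ep_i\times v$. Write
$g^{-1}dg=-\sum\sigma_iE_i$, so that $d\sigma_i=\sigma_{jk}$. Since
$[E_i,X(\theta)]=-h_ie_i$, we get $e^0=d\theta$ and $e^i=h_i\sigma_i$. Hence
\begin{align}
\omega_i&=-du_i\wedge\sigma_i+(u_i^2-1)\sigma_{jk},\label{omega}\\
d\omega_i&=(2u_i+1)\,du_i\wedge\sigma_{jk}
=\alpha_k\sigma_k\wedge\omega_j-\alpha_j\sigma_j\wedge\omega_k .\label{domega}
\end{align}
The Levi-Civita connection is the only metric connection on $\Lambda^2_-$ for
which $d\omega_i$ is the skew-symmetrization of $\nabla\omega_i$. Therefore
\begin{equation}\label{b}
b_i=da_i+\alpha_ja_k\sigma_j-\alpha_ka_j\sigma_k .
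\end{equation}
This holds where $h_1h_2h_3\ne0$, and so everywhere by continuity.

\subsection{The multi-moment map}

Let $\xi_i$ be the vector field on $Y$ generated by $-E_i$. Set
\[
q(u)=(2u+1)(u^2-4),\qquad\text{so that}\qquad q'(u)=2(3u+4)(u-1).
\]

\begin{prop}\label{nu prop}
We have $\varphi(\xi_1,\xi_2,\xi_3)=0$, and \eqref{def nu} is solved by
\begin{equation}\label{nu}
\nu=\frac43\lambda p+\sum q(u_i)\,a_i^2 .
\end{equation}
Along an integral curve of $\nabla\nu$ over $S^4-(V_+\cup V_-)$,
\begin{equation}\label{ode}
(u_i^2-1)\,da_i+(2u_i+1)a_i\,du_i+(u_i+2)(u_i-1)a_i\,d\log s=0 .
\end{equation}
All this also holds for $\lambda=0$ on $\{r>0\}$.
\end{prop}

\begin{proof}
By \eqref{omega} and \eqref{domega}, $d(\sum a_i\omega_i)$ has no $\sigma_{123}$
term. Nor does $b_{123}$, because $\sum a_ib_i=r\,dr$. This proves the first
claim. The coefficient of $\sigma_{jk}$ in $b_{123}$ is
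\[
\alpha_j\alpha_k\det(da,\ep_j\times a,\ep_k\times a)
=\alpha_j\alpha_ka_i\,r\,dr=2\alpha_j\alpha_ka_is^3ds .
\]
So the coefficient of $\sigma_{jk}$ in $\varphi$ is $2s$ times the left side of
\eqref{ode}. It vanishes on $\nabla\nu$ by Lemma \ref{gradient}.

The 1-form $d\nu$ is the coefficient of $\sigma_{123}$ in $*\varphi$. The terms
of $b_{jk}$ which contribute to it through $b_{jk}\wedge\omega_i$ are
\[
\alpha_j\alpha_ka_i^2\,\sigma_{jk}+\tfrac12\alpha_i\,d(a_j^2+a_k^2)\wedge\sigma_i .
\]
Also $h_1h_2h_3\,d\theta=(u_i^2-1)du_i=dp/3$. Thus
\[
d\nu=\frac43s^4dp+2\sum(u_i^2+u_i-2)a_i^2\,du_i
+\sum(u_i-1)(u_i^2-1)\,d(a_j^2+a_k^2).
\]
Since $(u_i-1)(u_i^2-1)=p+1+2u_i-u_i^2$, the coefficient of $d(a_i^2)$ is
\begin{equation}\label{q alt}
2p-4-2u_i+u_i^2=q(u_i).
\end{equation}
Substituting $s^4=\lambda+\sum a_i^2$, the coefficient of $a_i^2\,du_i$ is
$4(u_i^2-1)+2(u_i^2+u_i-2)=q'(u_i)$. The remaining term is $\frac43\lambda\,dp$.
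This proves \eqref{nu}.
\end{proof}

By \eqref{q alt}, $q(u_j)-q(u_k)=\sqrt3h_i(u_i+2)$. With \eqref{b} this gives, at
every $y(\theta,a)$,
\begin{equation}\label{dnu}
\begin{aligned}
d\nu&=\nu_\theta\,e^0+2\sqrt3\sum(1-u_i)(u_i+2)a_ja_k\,e^i+2\sum q(u_i)a_i\,b_i,\\
\nu_\theta&=4\lambda h_1h_2h_3-\sum h_iq'(u_i)a_i^2 .
\end{aligned}
\end{equation}

\begin{rem}
The equations \eqref{ode} are Kawai's system written symmetrically. Divide the
$i$-th one by $(u_i^2-1)a_i$, add, and use $\sum(u_i+1)^{-1}=0$. This gives the
first integral $s^3a_1a_2a_3(1+\cos3\theta)\sin3\theta$. We shall not need it.
\end{rem}

\section{Orbits of the irreducible $\SO(3)$-action}

\subsection{Stabilizers}

\begin{lem}\label{stab}
If $X(\theta)\notin V_\pm$, the stabilizer of $y(\theta,a)$ is $\Z_2\times\Z_2$
for $a=0$, is $\Z_2$ if exactly one $a_i$ is non-zero, and is trivial otherwise.
For $\theta=0,\pi$ and $a=(c,w)\in\R\oplus\R^2$ it is as follows.
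\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $c=0$, $w=0$ & $c\ne0$, $w=0$ & $c=0$, $w\ne0$ & $c\ne0$, $w\ne0$\\ \hline
$\theta=0$ & ${\rm O}(2)$ & $\SO(2)$ & $\Z_2$ & $1$\\
$\theta=\pi$ & ${\rm O}(2)$ & $\SO(2)$ & $\fS_3$ & $\Z_3$\\ \hline
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The half-turn $R_i=\exp(\pi E_i)$ fixes $X(\theta)$ and $a_i$, and changes the
signs of $a_j$ and $a_k$. If $X(\theta)\notin V_\pm$, its stabilizer is
$\{1,R_1,R_2,R_3\}$. For $\theta=0,\pi$ its stabilizer is the group ${\rm O}(2)$
generated by $\exp(\R E_1)$ and $R_2$. By \eqref{b}, the circle $\exp(\R E_1)$
fixes $c$ and rotates $w$ with weight $|\alpha_1|$. This weight is $1$ for
$\theta=0$ and $3$ for $\theta=\pi$.
\end{proof}

Consider the cylinder $P=\{y(\theta,a_1\ep_1)\}$, and write $u=u_1$ on it. A
matrix commuting with $R_1$ is diagonalized by an element of $\exp(\R E_1)$. Hence
every point of $Y$ fixed by an involution of $G$ lies in $G\cdot P$. The elements
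$\exp(\pi E_1/2)$ and $R_2$ show that the orbit of a point of $P$ depends only on
$(u,a_1^2)$. By \eqref{dnu}, $\nabla\nu$ is tangent to $P$, and its flow there
satisfies
\begin{equation}\label{planar}
\dot u=s^{-2}(4-u^2)(u-1)\big\{2\lambda(u+1)+(3u+4)a_1^2\big\},\qquad
\dot a_1=2s^2q(u)a_1 .
\end{equation}

\subsection{The critical orbits}

Put $z_+(c)=y(0,c\ep_1)$, $z_-(c)=y(\pi,c\ep_1)$ and $m=8\lambda/3$. By Lemmas
\ref{gradient} and \ref{stab}, the critical set of $\nu$ is $Z=Z_+\sqcup Z_-$,
where $Z_\pm=\bigcup_{c\ge0}G\cdot z_\pm(c)$. The set $Z_\pm$ is a real line
bundle over $V_\pm$, and $\nu=\pm m$ on it.

\begin{lem}\label{hessian}
The Hessian of $\nu$ is non-degenerate on the normal spaces of $Z$. Its negative
and positive eigenspaces are planes. The circle $\exp(\R E_1)$ acts on them with
weights $3$ and $2$ respectively at $z_-(c)$, and with weights $2$ and $1$
respectively at $z_+(c)$.
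\end{lem}

\begin{proof}
An invariant complement of $TZ$ at $z_\pm(c)$ is the sum of the horizontal plane
$\langle e_0,e_1\rangle$ and the vertical plane $\langle\ep_2,\ep_3\rangle$. The
first consists of traceless symmetric $2\times2$ blocks, so it has weight $2$.
The second has weight $1$ at $z_+(c)$ and $3$ at $z_-(c)$. Since the weights
differ, the Hessian has no mixed terms and is scalar on each plane. By \eqref{nu},
\[
\partial_\theta^2\nu=\mp2\big(12\lambda+q'(\pm2)c^2\big),\qquad
\partial_{a_2}^2\nu=2q(\mp1)\qquad\text{at } z_\pm(c).
\]
Finally $q'(2)=20$, $q'(-2)=12$, $q(-1)=3$ and $q(1)=-9$.
\end{proof}

The next estimate is of \L ojasiewicz type. Such inequalities are a standard way
to control the limits of a gradient flow; see \cite{Lerman}. Here the level sets
and the critical set are non-compact, so the uniformity of the constant is
essential.

\begin{prop}\label{loj}
There is $c_0>0$ such that $|\nabla\nu|^2\ge c_0\min\{|\nu-m|,|\nu+m|\}$ on all
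of $Y$.
\end{prop}

\begin{proof}
Set $\Theta=s^{-4}\nu_\theta^2+\sum q(u_i)^2a_i^2$. By \eqref{BS} and \eqref{dnu},
$|\nabla\nu|^2\ge s^2\Theta/2\ge\sqrt\lambda\,\Theta/2$. We write $\lesssim$ for
an inequality up to a constant independent of $(\theta,a)$.

First let $\theta$ lie in a small fixed neighbourhood of $0$ or $\pi$, and put
$w=(a_2,a_3)$. The numbers $q(u_2),q(u_3)$ are close to $3$ or to $-9$, so
$|w|^2\lesssim\Theta$. We have
\[
\nu_\theta=-h_1\big\{4\lambda(u_1^2-1)+q'(u_1)a_1^2\big\}+O(|w|^2),
\]
and both $u_1^2-1$ and $q'(u_1)$ have positive lower bounds. Hence
$|h_1|s^4\lesssim|\nu_\theta|+|w|^2$. Squaring and using $|w|^2\le s^4$ gives
$h_1^2s^4\lesssim\Theta$. Since $|p\mp2|\lesssim h_1^2$ and
$|q(u_1)|\lesssim h_1^2$, we obtain
\[
|\nu\mp m|\lesssim h_1^2s^4+|w|^2\lesssim\Theta ,
\]
with the upper sign near $0$ and the lower sign near $\pi$.

By invariance it remains to treat a compact set of $\theta$ on which
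$h_1h_2h_3\ne0$. The quantity $s^{-4}\Theta$ is a continuous function of $\theta$
and of $(t_0,t_1,t_2,t_3)=s^{-4}(\lambda,a_1^2,a_2^2,a_3^2)$. It extends to the
closed simplex $\{t_l\ge0,\ \sum t_l=1\}$, and we claim that it has no zero there.

At a zero, $t_i=0$ for each $i\ge1$ with $u_i\ne-1/2$. If no $u_i$ equals $-1/2$,
then $t_0=1$ and $s^{-4}\nu_\theta=4h_1h_2h_3\ne0$. Otherwise $u_i=-1/2$ for
exactly one $i$, and $s^{-4}\nu_\theta=h_i(3t_0+\frac{15}2t_i)\ne0$. This proves
the claim. By compactness, $|\nu\mp m|\lesssim s^4\lesssim\Theta$.
\end{proof}

\subsection{The orbits at infinity}

Let $f=\sum q(u_i)a_i^2$, regarded as a function on $S$. Then
\begin{equation}\label{polar}
\nu(rn)=\tfrac43\lambda p+r^2f(n)\quad(n\in S),\qquad |\tfrac43\lambda p|\le m .
\end{equation}
Let $O_-$ and $O_+$ be the orbits of the points of $P\cap S$ with $u=1$ and
$u=-4/3$ respectively. By Lemma \ref{stab}, $O_-=G\cdot y(\pi,\ep_2)\cong G/\fS_3$
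and $O_+\cong G/\Z_2$. On $\{f\ne0\}$ define $U=\nabla f/(2f)$, using the metric
$g_S$.

We record the gradient flow in these terms. Along $\nabla\nu$ we have
$\dot r=2s^2rf$ and
\[
\dot n=s^2\nabla^{\mathcal V}f+s^{-2}\big(r^2\nabla^{\mathcal H}f
+\tfrac43\lambda\nabla p\big),
\]
where $\mathcal V$ and $\mathcal H$ denote vertical and horizontal parts. Where
$f\ne0$ we may use $T=\log r$ as the parameter, and then
\begin{equation}\label{flow infty}
\frac{dn}{dT}=U+\frac{\lambda}{\lambda+e^{2T}}\cdot
\frac{\frac43\nabla p-\nabla^{\mathcal H}f}{2f}.
\end{equation}

\begin{lem}\label{infty}
The only non-zero critical values of $f$ are its minimum $-9$, attained exactly
on $O_-$, and its maximum $100/27$, attained exactly on $O_+$. The linearization
of $U$ on the normal spaces has eigenvalues
\[
-1,\ -\frac76,\ -\frac76\quad\text{at } O_-,\qquad
-\frac{21}{10},\ -\frac{45\pm3\sqrt{15}}{20}\quad\text{at } O_+ .
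\]
The group $\fS_3$ acts on a normal space of $O_-$ as the rotation group of a
triangular prism.
\end{lem}

\begin{proof}
At a critical point, $a$ is an eigenvector of ${\rm diag}(q(u_i))$. We have
$q(u_j)=q(u_k)$ only if $h_i=0$, and then the stabilizer of $X(\theta)$ rotates
$\langle\ep_j,\ep_k\rangle$. So we may assume that the point is $y(\theta,\ep_1)$.
It must satisfy $h_1q'(u)=0$. Thus $u=\pm2$, $1$ or $-4/3$, where $q=0$, $-9$ or
$100/27$. This proves the first claim.

The linearization of $U$ at $O_\pm$ is a multiple of the Hessian of $f$. So it is
symmetric, and its eigenvectors with non-zero eigenvalue are normal to the orbit.
The circle $\theta\mapsto y(\theta,\ep_1)$ is invariant under $U$, with
$du/dT=(4-u^2)q'(u)/(4q(u))$. This gives the eigenvalue
$(4-u^2)q''(u)/(4q(u))$, which is $-7/6$ at $u=1$ and $-21/10$ at $u=-4/3$.

At $O_-$ this eigenvector lies in the horizontal plane of weight $2$, on which
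$\fS_3$ acts irreducibly. So $-7/6$ occurs twice. By \eqref{dnu}, the curve
$\psi\mapsto y(\pi,(\sin\psi,\cos\psi,0))$ is also invariant under $U$. On it
$f=-9\cos^2\psi$ and $d\psi/dT=-\tan\psi$. This gives the eigenvalue $-1$, on a
line where $\fS_3$ acts by the sign character. The claims about $O_-$ follow.

Near $O_+$ we may use $(\theta,n_2,n_3)$ as coordinates on $S/G$, where
$n_i=a_i/r$. By \eqref{flow infty}, the flow of $U$ satisfies \eqref{ode} with
$s=e^{T/2}$ and $a=e^Tn$. For $j=2,3$ the linearized equation is
\[
\frac{dn_j}{dT}=-\Big(\frac32+\frac1{2(1+u_j)}\Big)n_j .
\]
When $u_1=-4/3$ we have $\{u_2,u_3\}=\{(2\pm\sqrt{15})/3\}$, which gives the last
two eigenvalues.
\end{proof}

For $\lambda=0$ the gradient of $\nu$ is radial along $O_\pm$. So the cones over
$O_\pm$ are coassociative, and $O_\pm$ are the Lagrangian orbits of the
introduction.

\section{Cohomogeneity one coassociative submanifolds}

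\subsection{Irreducible $\SO(3)$-action: the solutions}\label{sec lines}

By a {\bf line} we mean a maximal integral curve $\gamma$ of
$\nabla\nu/|\nabla\nu|^2$ in $Y-Z$, parametrized so that $\nu(\gamma(t))=t$. The
stabilizer is a constant finite group $K$ along $\gamma$. If $I$ is the domain of
$\gamma$, then $G\cdot\gamma$ is an embedded coassociative submanifold
diffeomorphic to $G/K\times I$.

Integrating $|\dot\gamma|=|\nabla\nu|^{-1}$ with Proposition \ref{loj} gives
\begin{equation}\label{holder}
{\rm dist}(\gamma(t),\gamma(t'))\le c_1|t-t'|^{1/2},
\end{equation}
where $c_1$ does not depend on $\gamma$. Since $Y$ is complete, $\gamma$ converges
at any finite endpoint of $I$. By maximality the limit lies in $Z$. In particular,
a finite endpoint is $m$ or $-m$.

\begin{lem}\label{stable}
Let $z\in Z$ have stabilizer $G_z$. Up to the action of $G_z$, exactly one line
ends at $z$ and exactly one line starts at $z$. For either line $\gamma$, the set
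$G\cdot z\cup G\cdot\gamma$ is a smooth coassociative submanifold. It is
equivariantly diffeomorphic to $G\times_{G_z}\R^2_k$, where $k$ is the weight of
the negative, respectively positive, eigenspace in Lemma \ref{hessian}.
\end{lem}

\begin{proof}
We use the stable manifold theorem for a non-degenerate critical submanifold
\cite[Appendix A]{AB}, which is local along $Z$. It states that the local stable
set is a smooth submanifold, and that the limit map makes it a smooth disc bundle
over $Z$, with fibers tangent to the negative eigenspaces. These objects are
$G$-invariant because $\nu$ and the metric are.

On the disc over $z$, the function $\nu$ has a non-degenerate maximum, and the
identity component of $G_z$ acts with weight $k\ne0$. So each nearby level circle
is a single orbit, which gives the uniqueness of the line. The restriction of the
disc bundle to $G\cdot z$ is a smooth 4-manifold. The rest of $G\cdot\gamma$ is an
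open collar attached to it. The form $\varphi$ vanishes on the union by
continuity. The same argument applies to $-\nu$.
\end{proof}

For $c\ge0$, define submanifolds by Lemma \ref{stable} as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & line ending at $z$ & line starting at $z$\\ \hline
$z=z_-(c)$ & $A_c$ \ ($k=3$) & $B_c$ \ ($k=2$)\\
$z=z_+(c)$ & $C_c$ \ ($k=2$) & $D_c$ \ ($k=1$)\\ \hline
\end{tabular}
\end{center}
The zero section is invariant under the flow, so $B_0=S^4-V_+$ and $C_0=S^4-V_-$.
By \eqref{dnu}, over $X(\pi)$ we have
$\nabla\nu=-18s^2(a_2\partial_{a_2}+a_3\partial_{a_3})$. Hence
\begin{equation}\label{Ac}
A_c=G\cdot\{y(\pi,a);\ a_1=c\}.
\end{equation}

\begin{lem}\label{no connection}
Every line from $Z_-$ to $Z_+$ lies in the zero section.
\end{lem}

\begin{proof}
Consider the line starting at $z_-(c)$ with $c>0$. The surface $P$ is invariant
under the flow and contains a positive direction of the Hessian at $z_-(c)$. So we
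may take the line in $P$. It starts from $(u,a_1)=(-2,c)$. By \eqref{planar},
$a_1$ does not decrease while $u\le-1$, and $\dot u=-6s^{-2}a_1^2<0$ at $u=-1$.
Hence $u<-1$ and $a_1\ge c$ along the whole line. But a point of $P\cap Z_+$ with
$a_1\ne0$ has $u=2$.
\end{proof}

It follows that $\nu$ maps $A_c$ and $D_c$ ($c\ge0$) properly onto $(-\infty,-m]$
and $[m,\infty)$. It maps $B_c$ and $C_c$ ($c>0$) properly onto $[-m,\infty)$ and
$(-\infty,m]$. So these submanifolds are properly embedded. Any line which lies
neither in one of them nor in $S^4$ is defined on all of $\R$, and then
$G\cdot\gamma$ is properly embedded too.

\subsection{Irreducible $\SO(3)$-action: the fibration}

\begin{proof}[Proof of Theorem \ref{fib thm}]
\underline{Step 1: the product structure.}
Call a continuous curve $\Gamma:\R\to Y/G$ a {\bf chain} if $\nu(\Gamma(t))=t$
and, on each component of $\R-\{\pm m\}$, it is the projection of part of a line.
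Each point of $Y/G$ lies on exactly one chain. Indeed, by \eqref{holder} such a
part of a line has a limit at an endpoint $t=\pm m$. Through a regular point
there is exactly one line. At a critical orbit there is exactly one continuation
in $Y/G$ in each direction, by Lemma \ref{stable}.

Chains depend continuously on their points. To see this, let $x_l\to x$ in $Y/G$,
and let $\Gamma_l$ be the chain through $x_l$. By \eqref{holder} the $\Gamma_l$
are uniformly H\"older, and closed bounded sets of $Y/G$ are compact. So every
subsequence has a further subsequence which converges locally uniformly. The limit
is a chain, because $\nabla\nu/|\nabla\nu|^2$ is smooth on $\{\nu\ne\pm m\}$. It
passes through $x$, so it is the chain of $x$.

Fix $t_0<-m$. Let $\Pi(y)\in\nu^{-1}(t_0)/G$ be the value at $t_0$ of the chain
through $G\cdot y$. We have shown that
$(\Pi,\nu):Y/G\to\nu^{-1}(t_0)/G\times\R$ is a homeomorphism.

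\underline{Step 2: the base.}
By \eqref{polar}, radial projection is an equivariant diffeomorphism from
$\nu^{-1}(t_0)$ to $\{f<0\}\subset S$. By Lemma \ref{infty}, $O_-$ is a
non-degenerate minimum of $f$, and $f$ has no critical value in $(-9,0)$. The
equivariant Morse--Bott lemma and the gradient flow of $f$ therefore identify
$\{f<0\}$ with the normal bundle $G\times_{\fS_3}\R^3$ of $O_-$. Thus
$\nu^{-1}(t_0)/G\cong\R^3/\fS_3=\mathcal B$, and isotropy groups correspond.

\underline{Step 3: the fibers.}
By Lemma \ref{stab} and \eqref{Ac}, the points with stabilizer $\fS_3$ are those
of $A_0-Z$. The points with stabilizer $\Z_3$ are those of the $A_c-Z$ with $c>0$.
Following their chains, and using Lemma \ref{no connection}, we obtain the fibers
over $0$ and $\ell_1$.

An orbit in $\nu^{-1}(t_0)$ with stabilizer $\Z_2$ meets $P$ at a point with
$q(u)<0$ and $u\ne1$. That is, $u\in(1,2)$ or $u\in(-1/2,1)$. Each such $u$
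determines $a_1^2$, and hence an orbit, continuously. The images of the two
intervals cover two disjoint open rays, so each image is one ray. Let $\ell_2$ be
the image of $(1,2)$, and $\ell_3$ that of $(-1/2,1)$.

A line in $P$ with $1<u<2$ stays in this region, and $u$ increases along it by
\eqref{planar}. There $\nu\le m$, so the line ends at a critical point, which must
have $u=2$. The line is not in the zero section, so it lies in some $C_c$ with
$c>0$.

A line in $P$ with $-1/2<u<1$ at time $t_0$ lies neither in the zero section nor
in any $A_c$. It stays in $\{u<1\}$, so it cannot end at a point of $P\cap Z_+$
with $a_1\ne0$. Hence it is defined on $\R$, and the fiber is
$N_b\cong G/\Z_2\times\R$. Each $C_c$ with $c>0$ meets $\nu^{-1}(t_0)$ in one orbit
with stabilizer $\Z_2$. So the fibers over $\ell_2$ are exactly the $C_c\cup D_c$.

Finally, a line which ends at a critical point has non-trivial stabilizer, since
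then $k=2$ or $3$. So the lines over $\mathcal B-\Delta$ are defined on $\R$. The
flow identifies $\Pi^{-1}(\mathcal B-\Delta)$ smoothly with the product of $\R$
and a principal $G$-bundle over $\mathcal B-\Delta$. The fibers there are
$N_b\cong G\times\R$.
\end{proof}

\begin{rem}
No invariant coassociative submanifold lies over $V_+$. Indeed, at
$y(0,(a_1,a_2,0))$ we have $\nu_\theta=4\sqrt3a_2^2$, so the flow leaves the
fibers over $V_+$. This corrects the statement on Case 3 in Section 5.6 of the
arXiv version of \cite{Kawai}. The stabilizers $\Z_3$ and $\fS_3$ are also missing
from Section 4.6 there. Our treatment of the irreducible action does not use
these sections.
\end{rem}

\subsection{Irreducible $\SO(3)$-action: the ends}

Put $\kappa_-=1$ and $\kappa_+=(45-3\sqrt{15})/20$. These are the smallest
absolute values of the eigenvalues in Lemma \ref{infty}. Both are less than $2$.

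\begin{prop}\label{ends}
Let $\gamma$ be a line with stabilizer $K$ which is defined as $t\to\pm\infty$.
The corresponding end of $G\cdot\gamma$ is asymptotic to the cone over $O_\pm$
with rate $1-2\kappa_\pm$. Its multiplicity is $2/|K|$ for $O_+$ and $6/|K|$ for
$O_-$. If an end at $O_-$ has rate less than $-2$, then $\gamma$ lies in $A_0$.
\end{prop}

\begin{proof}
Write $\gamma=rn$ on the part where $\pm\nu>m$. By \eqref{polar}, $f$ has the sign
of $\nu$ there, $r^2|f|\ge|\nu|-m$, and $r\to\infty$. We have
$dr(\nabla\nu)=2s^2rf$ and $|\nabla\nu|^2\ge4s^2r^2f^2$. So $r$ increases with
$|\nu|$, and
\[
\frac{d|\nu|}{dr}\ge2r|f|\ge\frac{2(|\nu|-m)}r .
\]
Thus $(|\nu|-m)/r^2$ is positive and non-decreasing. It is bounded, and differs
from $|f|$ by $O(r^{-2})$. Hence $f(n)$ tends to a non-zero limit.

By \eqref{flow infty}, $d|f|/dT=|\nabla f|^2/(2|f|)+O(e^{-2T})$. If the limit were
a regular value, the right side would eventually have a positive lower bound,
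which is impossible. By Lemma \ref{infty}, $\delta={\rm dist}(n,O_\pm)$ therefore
tends to $0$. The same lemma and \eqref{flow infty} give, for large $T$ and where
$\delta>0$,
\[
\frac{d\delta}{dT}\le-\kappa_\pm\delta+c_2(\delta^2+e^{-2T}).
\]
This first yields $\delta=O(e^{-\kappa T})$ for every $\kappa<\kappa_\pm$.
Inserting this bound in the quadratic term yields $\delta=O(e^{-\kappa_\pm T})$.

By \eqref{flow infty} and its derivatives, all $T$-derivatives of $n$ are
$O(e^{-\kappa_\pm T})$. So $n$ converges at this rate to a point
$n_\infty\in O_\pm$, which is fixed by $K$. The map $(gK,T)\mapsto e^Tg\cdot n(T)$
satisfies Definition \ref{def AC}, with the covering $\iota(gK)=g\cdot n_\infty$.
This gives the rate and the multiplicity.

On $O_-$ both $\nabla p$ and $\nabla f$ vanish, so the points of $O_-$ are
constant solutions of \eqref{flow infty}. Hence either $\delta\equiv0$, or
$\delta>0$ and $d\delta/dT\ge-(7/6+o(1))\delta$. A rate less than $-2$ gives
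$\delta=O(e^{-3T/2})$, which excludes the second case. So the end lies in the cone
over $O_-$, which is $A_0-V_-$ by \eqref{Ac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr thm}]
Let $L$ be connected, properly embedded, $G$-invariant and coassociative. Since
$\dim Z=3$, it contains a regular point of $\nu$. By Lemma \ref{gradient} it
shares an open set with one of the pieces in Theorem \ref{fib thm}. By
Lemma \ref{continuation} it equals that piece.

The diffeomorphism types follow from Lemma \ref{stable} and Step 3 above, because
$\SO(3)\times_{\SO(2)}\R^2_k\cong\cO(-2k)$. The group $K$ has order
$6,3,2,2,2,1,2,1$ in the eight rows of the table. Proposition \ref{ends} now gives
the ends.

The quotient of $\mathfrak{so}(5)$ by the Lie algebra of $G$ is an irreducible
$G$-module. Also, the $\SO(5)$-orbits off the zero section are 6-dimensional. So
$G$ is the identity component of the symmetry group of each example, and a
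congruence between two of them normalizes $G$. Every automorphism of $G$ is inner,
and its centralizer in $\SO(5)$ is trivial by Schur's lemma. Hence the congruence
lies in $G$, and the two examples coincide.
\end{proof}

\subsection{Action of $\SU(2)\subset\SO(4)\times\{1\}$}\label{sec SU2}

Let $x_1,\dots,x_5$ be standard coordinates on $\R^5$. We recall the following
from \cite[Theorem 1.3 and Section 5.4]{Kawai}. Over $\{|x_5|<1\}$ the action is
free and $Y$ has an invariant frame. In this frame, for $C\in\R$ and $v\in S^2$,
the equations $a=rv$ and
\[
F(r,x_5):=(1-3x_5)(\lambda+r^2)^{1/8}\sqrt r
+\int_0^{\sqrt r}\frac{2\lambda\,dx}{(\lambda+x^4)^{7/8}}=C
\]
define a connected invariant coassociative submanifold of $\{r>0,\ |x_5|<1\}$.
These submanifolds cover that set. Let $M_{C,v}$ be the closure.

For $C\ne0$, the closure adds one orbit, at $x_5=-{\rm sgn}\,C$ and some $r>0$. In
stereographic coordinates centered at a pole,
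\begin{equation}\label{stereo}
M_{C,v}=\{(t\,ge,\ r\varpi(g)v');\ g\in\SU(2),\ F(r,x_5)=C\}\subset\C^2\oplus\R^3
\end{equation}
where $r>0$. Here $|x_5|=(1-t^2)/(1+t^2)$ near the pole, and $e,v'$ are fixed
unit vectors. The homomorphism $\varpi:\SU(2)\to\SO(3)$ is trivial at $x_5=-1$ and
is the double covering at $x_5=1$.

\begin{lem}\label{SU2 lem}
Apart from the zero section, the connected, properly embedded,
$\SU(2)$-invariant coassociative submanifolds are the $M_{C,v}$ with $C\ne0$. They
are diffeomorphic to $\R^4$ for $C>0$ and to $\cO(-1)$ for $C<0$.
\end{lem}

\begin{proof}
For $r>0$, $\partial F/\partial r$ is a positive multiple of
$(1-3x_5)r^2+2\lambda(1-x_5)$. This does not vanish at $x_5=\pm1$. So for $C\ne0$,
$r$ is a smooth positive function of $t^2$ near $t=0$. If $C>0$, then
\eqref{stereo} is a smooth graph over a ball in $\C^2$. If $C<0$, let ${\rm U}(1)$
be the stabilizer of $v'$, and let $\R^2$ be the span of ${\rm U}(1)e$. Then
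\eqref{stereo} is the image of the smooth embedding
$[g,\zeta]\mapsto(g\zeta,r(|\zeta|^2)\varpi(g)v')$ of a disc bundle in
$\SU(2)\times_{{\rm U}(1)}\R^2\cong\cO(-1)$. In both cases the rest of $M_{C,v}$ is
a collar, since $F=C$ determines $x_5$ as a smooth function of $r$.

For $C=0$, expanding $F$ gives $x_5=1-r^2/(5\lambda)+O(r^4)$, so
$r/t\to\sqrt{10\lambda}$ as $r\to0$. The tangent cone of $M_{0,v}$ at the pole
contains the orbit of $(e,\sqrt{10\lambda}\,v')$, which spans $\C^2\oplus\R^3$.
Hence $M_{0,v}$ lies in no smooth 4-dimensional submanifold. Lemmas \ref{gradient}
and \ref{continuation} finish the proof.
\end{proof}

\subsection{$\SO(3)\times\{I_2\}$-action}\label{sec SO3}

Let $L$ be connected, properly embedded, coassociative and invariant under
$H=\SO(3)\times\{I_2\}$.

\underline{Case 1: $L$ contains a 3-dimensional orbit.}
By \cite[Theorem 1.4]{Kawai} and \cite{KL}, $Y$ is a disjoint union of closed
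$H$-invariant coassociative fibers. Each fiber is either smooth and diffeomorphic
to $T^*S^2\cong\cO(-2)$, or homeomorphic to $\R^4/\{\pm1\}$ and smooth away from
its vertex. By Lemmas \ref{gradient} and \ref{continuation}, $L$ contains a fiber
$M$. If $M$ had a vertex $o$, then $M-\{o\}$ would be open and closed in the
connected set $L-\{o\}$. Then $L\cong\R^4/\{\pm1\}$, which is not a manifold. So
$L$ is a smooth fiber.

\underline{Case 2: every orbit in $L$ has dimension at most 2.}
Then $L\subset H\cdot W$, where $W$ is the fixed set of the rotations of the
$(x_2,x_3)$-plane. The set $W\cong S^2\times\R$ is a line bundle over the sphere
$\{x_2=x_3=0\}$. Write $x=x_1$, and let $a=\pm r$ be the fiber coordinate. The
normalizer of the circle acts on $W$ by $(x,a)\mapsto(-x,-a)$. The circle
$W_0=\{x=a=0\}$ is the fixed set of $H$. The map $S^2\times(W-W_0)\to Y$ given by
the action is a double covering of a 5-dimensional submanifold. So $L-W_0$ is swept
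out by a surface $\Sigma\subset W-W_0$.

Let $\eta_2,\eta_3$ generate the rotations of the $(x_1,x_2)$- and
$(x_1,x_3)$-planes. By invariance under the circle, $\varphi(\eta_l,w,w')=0$ for
$w,w'\in TW$. The computation in \cite[Section 5.2]{Kawai} gives
\begin{gather*}
\varphi(\eta_2,\eta_3,\cdot)|_W=2s(2ax\,dx+x^2da)-s^{-3}(1-x^2)a^2da=d\Phi,\\
\Phi(x,a)=2x^2as-\int_0^a\frac{t^2\,dt}{(\lambda+t^2)^{3/4}} .
\end{gather*}
So $H\cdot\Sigma$ is coassociative if and only if $\Phi$ is locally constant on
$\Sigma$. In particular, the additional $\SO(2)$-symmetry is automatic. The
critical set of $\Phi$ on $W$ is $W_0$. Since $\Phi(-x,-a)=-\Phi(x,a)$, it suffices
to consider the levels $\Phi=C\ge0$.

The function $\Phi$ is affine in $x^2$. Moreover $\Phi(1,\cdot)$ is an increasing
bijection of $\R$, $\Phi(0,\cdot)$ is a decreasing one, and both vanish at $0$.

For $C>0$, define $a_+>0>a_-$ by $\Phi(1,a_+)=\Phi(0,a_-)=C$. The level set is a
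smooth surface in $\{a\ge a_+\}\cup\{a\le a_-\}$. For each $a>a_+$ or $a<a_-$ it
consists of two circles of latitude. These shrink to the poles at $a_+$ and merge
into the equator at $a_-$. So the level set consists of two planes and a cylinder.
They sweep out properly embedded copies of $S^2\times\R^2$ and
$S^2\times S^1\times\R$.

For $C=0$, either $a=0$, which gives the zero section, or $x=\pm a\,k(a^2)$ with
$|x|<1$. Here $k$ is positive and real analytic, because the integral in $\Phi$ is
$a^3$ times a positive analytic function of $a^2$. Over
$\{(x_4,x_5)\ne0\}\cong S^1\times B^3$, the bundle $Y$ is equivariantly and
isometrically trivial, with $H$ acting on the fiber $\R^3\ni w$ in the standard
way. The two branches sweep out the graphs $(x_1,x_2,x_3)=\pm k(|w|^2)w$. These are
smooth, properly embedded copies of $S^1\times\R^3$.

By Lemma \ref{continuation}, $L$ is one of the submanifolds just described.

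\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
The symmetry group of $L$ is compact, of rank at most $2$ and of dimension at
least $3$. Its Lie algebra is therefore non-abelian and contains
$\mathfrak{su}(2)$. A non-trivial real representation of $\mathfrak{su}(2)$ on
$\R^5$ has irreducible summands of dimensions $4+1$, $3+1+1$ or $5$. Since
${\rm O}(5)=\SO(5)\times\{\pm1\}$, after a congruence $L$ is invariant under
$\SU(2)$, $\SO(3)\times\{I_2\}$ or $G$. Now apply Lemma \ref{SU2 lem},
Section \ref{sec SO3} and Theorem \ref{irr thm}.
\end{proof}

\section{Asymptotically conical coassociative submanifolds}

Lotay \cite[Proposition 9.1]{Lotay} proved that a coassociative submanifold of
$\R^7$ which converges to a cone with rate less than $-2$ inherits the connected
symmetry group of the cone. We adapt his argument to $Y$. Denote by $\xi^\perp$
the component of $\xi$ normal to $L$.

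\begin{lem}\label{inherit}
Let $L\subset Y$ be a properly embedded coassociative submanifold with
$\sum_i\int_L|\xi_i^\perp|^2<\infty$. Then $L$ is $G$-invariant.
\end{lem}

\begin{proof}
Put $\beta_i=i(\xi_i)\varphi|_L$ and $\zeta_i=\varphi(\xi_k,\xi_j,\cdot)|_L$. Since
$[\xi_j,\xi_k]=\xi_i$, Cartan's formula gives $d\zeta_i=\beta_i$. By \eqref{BS},
$|\xi_i|\lesssim s$ and $|ds|\le1/2$ on $Y$. As $\varphi|_L=0$, we have
$|\beta_i|\lesssim|\xi_i^\perp|$ and
$|\zeta_i|\lesssim s(|\xi_j^\perp|+|\xi_k^\perp|)$.

Let $\chi$ be a cut-off function of $s$ which equals $1$ for $s\le R$ and $0$ for
$s\ge2R$, with $|d\chi|\lesssim1/R$. It has compact support in $L$. By
Lemma \ref{linear} and Stokes' theorem,
\[
2\sum_i\int_L\chi|\xi_i^\perp|^2
=\sum_i\int_Ld\chi\wedge\zeta_i\wedge\beta_i
\lesssim\sum_i\int_{L\cap\{s\ge R\}}|\xi_i^\perp|^2 .
\]
The right side tends to $0$ as $R\to\infty$. So each $\xi_i$ is tangent to the
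closed submanifold $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq thm}]
Consider an end with rate $\mu<-2$, parametrized as in Definition \ref{def AC}.
For large $T$ the metric $g_\lambda$ is uniformly equivalent to $e^T(dT^2+g_S)$.
The field $\xi_i$ is tangent to $O_\pm$, so it lifts to the covering $\tilde O$.
The image of this lift is tangent to $L$. It differs from $\xi_i$ by
$O(e^{(\mu-1)T/2})$ in the metric $g_S$. Hence $|\xi_i^\perp|^2=O(e^{\mu T})$,
while the volume form of $L$ is $O(e^{2T})\,dT\wedge{\rm vol}_{\tilde O}$.

Thus $\xi_i^\perp$ is square integrable, and $L$ is $G$-invariant by
Lemma \ref{inherit}. So $L$ appears in Theorem \ref{irr thm}. If it has an end at
$O_-$, then $L=A_0$ by Proposition \ref{ends}. Otherwise it is one of the $B_c$ or
$D_c$.
\end{proof}

\end{document}
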